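# A short proof, and a correction, of the termination theorems for tabled logic programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Verbaeten, De Schreye and Sagonas state that two notions of termination for tabled logic programs, quasi-termination and LG-termination, are characterised by natural-number level mappings when the tabling is well-chosen. This amounts to four implications. We give short proofs of three of them, exactly as stated. The fourth, that quasi-termination implies quasi-acceptability, is false, as a four-clause program shows. We prove it under the same hypotheses with ordinal levels, and determine exactly when natural numbers suffice. We also show that no other arithmetical condition on natural-number level mappings can repair it. The positive results use only König's lemma and the rank of a well-founded relation.

## 1. Previous work and what is new

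Decorte et al. [3] characterised quasi-termination of programs in which every predicate is tabled. Verbaeten, De Schreye and Sagonas [7], building on [8], treat an arbitrary mix of tabled and untabled predicates. Their main result has two parts.

- **[7, Theorem 2].** Quasi-acceptability implies quasi-termination. The converse holds if the tabling is well-chosen.
- **[7, Theorem 3].** LG-acceptability implies LG-termination. The converse holds if the tabling is well-chosen.

For the first converse, they analyse the strong components of the call graph, contract the graph twice, and number the resulting layers. They deduce the second converse from the first, using a further theorem about a program transformation. I know of no other proof for mixed tabling, and of no earlier correction. All statements about [7] refer to its arXiv version; I have not compared the journal version.

The first converse is false, so it cannot be proved as stated, and the proof of the second converse in [7] is incomplete. This paper contributes the following.

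1. A single rank function replaces the components, contractions and layers. It gives the corrected form of [7, Theorem 2] (Theorem A).
2. We give a direct proof of [7, Theorem 3] at full strength (Theorem B). It does not need the transformation theorem.
3. We give the counterexample, and prove that natural-number levels cannot be retained (Theorem C).

Several ingredients are known. Tabling preserves calls and answers [4]. Extracting a chain of descendants from an infinite derivation is due to Verschaetse (see [6, Lemma 3]). Both facts are reproved in Lemma 1. Serebrenik and De Schreye [6] use the descendant relation itself as a well-founded order for untabled programs. The appearance of ordinals and Π¹₁-completeness under countable branching is familiar from Apt and Plotkin [1] and Chandra [2]. No result of [7] is used.

## 2. Definitions and statements

The definitions are those of [7], written in graph language.

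Let P be a finite definite program, some of whose predicates are *tabled*, and let S be a set of atoms. Atoms are identified up to renaming of variables. LD-resolution is SLD-resolution with leftmost selection. An *answer* of an atom B is an instance Bσ, where σ is an LD-computed answer substitution for ←B.

**Tabled execution.** The *LG-tree* τ(B) has root ←B and always selects the leftmost atom.

- At the root, and at nodes selecting an untabled atom, the children are the resolvents with program clauses.
- At a non-root node selecting a tabled atom C, there is one child for each answer computed by τ(C), obtained by resolving with that answer. We call this a *table step*.

The trees are the least ones obeying these rules. The *forest* of A is the least set of trees that contains τ(A) and contains τ(C) for every tabled C selected in one of its members.

P *quasi-terminates* for A if this forest has finitely many trees and no infinite branch. P *LG-terminates* for A if the forest consists of finitely many finite trees. Termination for S means termination for every A ∈ S.

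**The dependency graph.** This finite graph has an arc from p to q when some clause has p in its head and q in its body. A *cycle* is a closed directed walk of positive length. (Using simple cycles changes nothing; see the appendix.) A predicate is *recursive* if it lies on a cycle. Write p ≃ q if p = q or they lie on a common cycle. A cycle or path is *untabled* if it contains no tabled predicate.

The tabling is *well-chosen* if no predicate lies both on an untabled cycle and on a cycle containing a tabled predicate. In the notation of [7], this says that case C₃ never occurs.

**The call graph.** Write B → C if C = Bᵢθσ, where

- H ← B₁,…,Bₙ is a clause of P, renamed apart from B, and 1 ≤ i ≤ n;
- θ = mgu(B,H);
- σ is an LD-computed answer substitution for ←(B₁,…,Bᵢ₋₁)θ.

We call C a *successor* of B. Let R(A) be the set of atoms reachable from A, including A. By Lemma 1(a) below, this is the call set Call(P,{A}) of [7]. Paths may repeat atoms.

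An arc from a p-atom to a q-atom is *internal* if p ≃ q. It is *strict* if p and q lie on a common untabled cycle. The latter is the condition "p ≃ q are untabled and C₂(p,q) does not hold" of [7]. Strict arcs are internal.

**Level mappings.** A *level mapping* ℓ sends atoms to ℕ. An *ordinal level mapping* sends them to ordinals. We call ℓ *finitely partitioning* on a set X if, for every value α of ℓ, only finitely many members of X have level at most α. For levels in ℕ this is equivalent to the definition in [7], that each level contains only finitely many members of X.

P is *quasi-acceptable* for S if there is a level mapping ℓ such that, for every A ∈ S:

- **(Q1)** ℓ is finitely partitioning on the tabled atoms of R(A).
- **(Q2)** ℓ(B) ≥ ℓ(C) for every arc B → C in R(A), with strict inequality on strict arcs.

P is *ordinally quasi-acceptable* if the same holds for an ordinal level mapping.

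LG-acceptability is defined in [7] through a program Pᵃ. It is obtained by inserting a *marker* pᵃ(t₁,…,tₖ) after each tabled body atom p(t₁,…,tₖ) for which p is ≃ to the head predicate. Each new predicate pᵃ is defined by the fact pᵃ(X₁,…,Xₖ). Markers succeed without binding anything. So the call graph of Pᵃ is that of P, together with arcs from each B to the members of

M(B) = { Dᵃ : B → C is internal, C is tabled, and D is an answer of C }.

Markers have no successors. The definition in [7] therefore reads as follows. P is *LG-acceptable* for S if there is a level mapping ℓ on atoms and markers such that, for every A ∈ S:

- **(L1)** ℓ is finitely partitioning on the set formed by the recursive tabled atoms of R(A) and the markers in M(B) for B ∈ R(A).
- **(L2)** ℓ(B) ≥ ℓ(C) for every internal arc B → C in R(A), with strict inequality on strict arcs. Also, ℓ(B) ≥ ℓ(m) for all B ∈ R(A) and m ∈ M(B).

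In the following theorems, termination and acceptability are for S.

**Theorem A.**

1. If P is quasi-acceptable, or just ordinally quasi-acceptable, then P quasi-terminates.
2. If the tabling is well-chosen and P quasi-terminates, then P is ordinally quasi-acceptable.
3. Under the hypotheses of part 2, P is quasi-acceptable if and only if, for each A ∈ S, the number of strict arcs on paths from A is bounded. This holds whenever every R(A), A ∈ S, is finite.

**Theorem B.** If P is LG-acceptable, then P LG-terminates. If the tabling is well-chosen, the converse holds.

**Theorem C.**

1. Some program with a well-chosen tabling quasi-terminates for a single atom but is not quasi-acceptable for it.
2. For some fixed program with a well-chosen tabling, quasi-termination for an atom A is not equivalent to any condition "there is ℓ from atoms to ℕ such that Φ(ℓ,A)" with Φ arithmetical.

## 3. Two lemmas

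The first lemma translates forests into the call graph.

**Lemma 1.** Let A be an atom.

(a) R(A) is the set of atoms selected in LD-derivations of ←A.

(b) P quasi-terminates for A if and only if R(A) contains finitely many tabled atoms and no infinite untabled path.

(c) P LG-terminates for A if and only if R(A) is finite, contains no infinite untabled path, and each of its tabled atoms has finitely many answers.

*Proof.* Under leftmost selection, a derivation of ←B,Q runs as a derivation of ←B until B is refuted, say with answer Bσ. It then continues from ←Qσ.

It follows that τ(B) computes exactly the answers of B. In one direction, generate the least trees in stages. By induction on the stage, every table step expands into an LD-refutation of its atom. In the other direction, take an LD-refutation of ←B. Keep its first step, and contract each subsequent outermost subrefutation of a tabled atom into a table step. These table steps exist by induction on the length of the refutation.

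Call a path *local* if tabled atoms occur only at its start or, if it is finite, at its end. We claim:

> The atoms selected in τ(B) are the ends of the finite local paths from B. The tree τ(B) has an infinite branch if and only if an infinite local path starts at B.

Given a branch, link each non-root node that selects an atom to the earlier node whose clause introduced that atom. The intervening steps refute the preceding body atoms, so the link corresponds to an arc of the call graph. The earlier node is the root or selects an untabled atom. The links thus form a tree whose paths from the root give local paths. Its branching is bounded by the maximum length of a clause body. If the branch is infinite, König's lemma gives an infinite local path.

Conversely, an arc C → D can be followed from any node where C is resolved with program clauses. Apply the clause and refute the preceding body atoms, contracting tabled subrefutations; then D is selected. Following the successive arcs of a local path gives a branch that selects its atoms and is at least as long as the path. This proves the claim.

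With nothing tabled, τ(A) is the LD-tree and every path is local. This gives (a).

In general, cutting a path at its tabled atoms splits it into local paths. So the roots in the forest of A are A and the tabled atoms of R(A), and its selected atoms are exactly R(A). The forest has an infinite branch exactly when R(A) contains an infinite untabled path. This gives (b).

Finally, finitely many finite trees select finitely many atoms and compute finitely many answers. Conversely, the conditions in (c) give finitely many trees, each finitely branching and without an infinite branch. By König's lemma they are finite. ∎

The second lemma is the only place where cycles and well-chosenness enter the proofs of Theorems A and B.

**Lemma 2.** Every infinite path in the call graph has a tail with the following properties.

(a) All its arcs are internal and all its predicates are recursive.

(b) If it is untabled, all its arcs are strict.

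(c) If it contains a strict arc and the tabling is well-chosen, it is untabled.

*Proof.* Choose a tail in which every predicate that occurs does so infinitely often. Take a segment of positive length that visits all these predicates and begins and ends with the same predicate. It projects to a cycle Z of the dependency graph whose predicates are exactly those of the tail. This gives (a) and (b). In (c), some predicate of Z lies on an untabled cycle, so Z contains no tabled predicate. ∎

## 4. Proof of Theorem A

**Part 1.** Let A ∈ S. By (Q2), all levels in R(A) are at most ℓ(A). By (Q1), R(A) therefore has finitely many tabled atoms. An infinite untabled path in R(A) would have a tail of strict arcs by Lemma 2(b), giving an infinite decreasing sequence of ordinals. Now apply Lemma 1(b).

**Part 2.** On the atoms reachable from S, define

B ≻ C if some path from B to C contains a strict arc.

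An infinite descending chain would give a path with infinitely many strict arcs inside some R(A) with A ∈ S. By Lemma 2(c), this path would have an untabled tail, contrary to Lemma 1(b). So ≻ is well-founded. Let ℓ be its rank function,

ℓ(B) = sup { ℓ(C) + 1 : B ≻ C },

and put ℓ = 0 on all other atoms.

If B → C, then C ≻ D implies B ≻ D, so ℓ(B) ≥ ℓ(C). If the arc is strict, then B ≻ C, so ℓ(B) > ℓ(C). This is (Q2). Condition (Q1) holds because the sets it concerns are finite, by Lemma 1(b).

**Part 3.** If an ℕ-valued ℓ satisfies (Q2), a path from A has at most ℓ(A) strict arcs. Conversely, suppose paths from A have at most k strict arcs. Then descending ≻-chains in R(A) have at most k steps, so the rank above is at most k on R(A).

Finally, a path from A with k strict arcs gives a descending chain of k + 1 atoms of R(A). These atoms are distinct because ≻ is well-founded. Hence k < |R(A)| when R(A) is finite. ∎

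In particular, [7, Theorem 2] is correct as stated when all predicates are tabled or none is. In both cases quasi-termination makes R(A) finite.

## 5. Proof of Theorem B

**Necessity.** Suppose the tabling is well-chosen and P LG-terminates. By Lemma 1(c), each R(A) with A ∈ S is finite, and so is M(B) for each B ∈ R(A). Theorem A(3) gives an ℕ-valued ℓ satisfying (Q2). Give every marker level 0. Then (L2) holds, and (L1) holds because the sets it concerns are finite.

**Sufficiency.** We use one observation.

> (∗) If every successor of B has finitely many answers, then B has finitely many successors and finitely many answers.

To see this, unify B with the head of a clause and solve the body from left to right. Each clause instance reached before the i-th body atom calls one successor of B. Up to renaming, it yields one new instance for each answer of that successor. By induction on i, only finitely many instances arise. There are finitely many clauses, so (∗) follows.

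Now let ℓ satisfy (L1) and (L2), and fix A ∈ S. We check the three conditions of Lemma 1(c).

*R(A) contains no infinite untabled path.* This follows from Lemma 2(b) and (L2), as before. So every infinite path in R(A) meets tabled atoms infinitely often.

*Every atom of R(A) has finitely many answers.* Otherwise, repeated use of (∗) gives an infinite path of atoms that each have infinitely many answers. By Lemma 2(a), this path contains an internal arc B → C with C tabled. Then M(B) is infinite. By (L2), all its members have level at most ℓ(B), contrary to (L1).

*R(A) is finite.* By (∗), every atom of R(A) has finitely many successors. If R(A) were infinite, König's lemma, applied to the tree of repetition-free paths from A, would give an infinite path of distinct atoms. By Lemma 2(a) and (L2), this path has a tail on which all predicates are recursive and ℓ never increases. The tail contains infinitely many distinct tabled atoms, contrary to (L1). ∎

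## 6. Proof of Theorem C

**Part 1.** Consider this variation of [7, Example 3], with only p tabled and S = {p(X)}.

```
p(0).        p(s(X)) ← p(X), q(X).
q(0).        q(s(X)) ← q(X).
```

No cycle contains both p and q, so the tabling is well-chosen. The answers of p(X) are p(sⁿ(0)) for n ≥ 0.

The forest consists of one tree. Its root has two children, the empty query and ←p(Y),q(Y). The latter has the children ←q(sⁿ(0)) for n ≥ 0. Each of these starts a single branch, which ends after n + 1 steps. So P quasi-terminates.

The call graph has arcs p(X) → q(sⁿ(0)) and strict arcs q(sⁿ⁺¹(0)) → q(sⁿ(0)) for every n. Thus (Q2) forces

ℓ(p(X)) ≥ ℓ(q(sⁿ(0))) ≥ n for all n.

This is impossible in ℕ. The rank of Section 4 assigns p(X) the level ω.

The example locates the error in [7]. The proof there infers that the contracted call graph has finitely many layers because each of its non-cyclic paths is finite. Under infinite branching, these paths can have unbounded length.

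**Part 2.** We use a classical theorem of Kleene [5, Chapter 16]. There is a uniformly primitive recursive family of nonempty trees Tₑ of finite sequences of natural numbers such that

W = { e : Tₑ has no infinite branch }

is Π¹₁-complete, and hence not Σ¹₁.

Identify finite sequences with natural numbers by a standard coding in which the empty sequence is 0. Write x⌢n for the sequence x extended by n. Define g(e,x,n) to be (x⌢n) + 1 if x⌢n ∈ Tₑ, and 0 otherwise.

The function g is primitive recursive. Translate its defining equations into clauses in the usual way, with numerals sⁿ(0). By induction on the definition and on the recursion argument, each query ←g(e,x,n,Y) with numeral inputs has a finite LD-tree and exactly the correct answer. Add the following clauses, and table only nat.

```
nat(0).      nat(s(X)) ← nat(X).
t(E,s(X)) ← nat(N), g(E,X,N,Y), t(E,Y).
```

No cycle contains both nat and another predicate, so the tabling is well-chosen.

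Let Aₑ = t(e,1). The only tabled atom in R(Aₑ) is nat(N). No infinite path starts at a g-atom of R(Aₑ), by Lemma 1(b) with nothing tabled. So an infinite untabled path in R(Aₑ) consists of t-atoms. Apart from the dead end t(e,0), these atoms and their arcs form a copy of Tₑ. By Lemma 1(b), the program quasi-terminates for Aₑ exactly when e ∈ W.

A condition "there is ℓ from atoms to ℕ such that Φ(ℓ,Aₑ)", with Φ arithmetical, defines a Σ¹₁ set of indices e. It therefore cannot define W. ∎

## Appendix: simple cycles

The paper [7] does not say whether cycles may repeat vertices. The two readings give the same definitions. In both, ≃ means mutual reachability.

For strict arcs, suppose the dependency graph has an arc from p to q, and p and q lie on a common untabled closed walk. The arc and a shortest untabled path from q to p form a simple untabled cycle.

For well-chosenness, suppose p lies on an untabled closed walk and on a closed walk through a tabled predicate. Let K be the strong component of p in the untabled subgraph. Take a shortest walk from K to K whose interior is nonempty and lies outside K, say from u to v. Its interior contains a tabled predicate, since otherwise it would belong to K. Closing the walk by a shortest path from v to u in K gives a simple cycle through u and a tabled predicate. The predicate u also lies on a simple cycle inside K. So well-chosenness fails for simple cycles too. The converse implications are immediate.
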